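\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.5cm,right=2.5cm,bottom=3cm,top=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Sharp integral inequalities for holomorphic maps]{Sharp integral inequalities for holomorphic maps and holomorphic sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a holomorphic map of rank $r$ from a compact Gauduchon manifold to a Hermitian manifold, with image in Fujiki's class. We bound the degree of the image of $df$ by $\frac{r+1}{2}$ times the degree of any closed semipositive form dominating the holomorphic sectional curvature of the target. The constant is optimal. For K\"ahler targets this improves Y.~Zhang's lower bound for the supremum of the holomorphic sectional curvature by the factor $\frac{2r}{r+1}$. For generically finite maps we bound the degree of every subsheaf of the tangent bundle. Counterexamples show that the closed form cannot be replaced by the pointwise maximum of the curvature.
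\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The Schwarz lemmas of Yau \cite{Y78} and Royden \cite{R} control a holomorphic map by pointwise curvature bounds. Y.~Zhang \cite{Z} found an integral counterpart which needs no curvature sign. Let $(X,\omega)$ be a compact Gauduchon manifold of dimension $n$, and let $\lambda_\omega$ be the lowest eigenvalue of its second Ricci curvature. Let $(Y,\eta)$ be a Hermitian manifold of dimension $m$. Write $H_\eta(y)$ and $B_\eta(y)$ for the maxima at $y$ of its holomorphic sectional and bisectional curvatures. By \cite[Theorem 1.1]{Z}, every non-constant holomorphic map $f:X\to Y$ satisfies
\begin{equation}\label{zhang}
\frac1n\int_X\lambda_\omega\,\omega^n\le\int_Xf^*(\kappa_\eta\,\eta)\wedge\omega^{n-1}.
\end{equation}
Here $\kappa_\eta=B_\eta$ if $\eta$ is not K\"ahler. If $\eta$ is K\"ahler, then $\kappa_\eta=H_\eta$ where $H_\eta>0$, and $\kappa_\eta=\frac{m+1}{2m}H_\eta$ elsewhere. An arbitrary Hermitian metric on $X$ reduces to a Gauduchon one by a conformal change. Li, Zhang and Zhang \cite{LZZ} enlarged the left side of \eqref{zhang} to the minimal Harder--Narasimhan slope $\mu_{\min}(T_X)$, but with $B_\eta$ on the right side even when $\eta$ is K\"ahler.

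Hermitian metrics of nonpositive or negative holomorphic sectional curvature have recently become accessible. Nefness and ampleness of the canonical bundle are proved in \cite{Ta,W,OAI,QT}, and sharp estimates for volume forms in \cite{SZ,QT}. We are mainly concerned with curvature which is allowed to be positive.

\subsection{Motivations}
Inequality \eqref{zhang} leaves three questions.
\begin{itemize}
\item[(A)] What is the best constant when $\sup H_\eta>0$? The inequality sought in \cite[(1.2)]{Z} carries the factor $\frac{m+1}{2m}$, which \eqref{zhang} loses.
\item[(B)] Does holomorphic sectional curvature control the slopes of $T_X$, and not only $\lambda_\omega$?
\item[(C)] Does holomorphic sectional curvature suffice when $\eta$ is not K\"ahler?
\end{itemize}
We answer all three when the curvature is measured by a closed form. We also show that each of the three improvements is false when it is measured by the function $H_\eta$.

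\subsection{Main results: sharp integral inequalities}
Let $r\ge1$ be the generic rank of $f$, and put $\mathcal Q_f=df(T_X)\subset f^*T_Y$. This is a torsion-free quotient of $T_X$ of rank $r$. Degrees are normalized by $\deg_\omega T_X=\int_XRic(\omega)\wedge\omega^{n-1}$.

\begin{defn}
A \emph{curvature majorant} along $f$ is a smooth closed semipositive $(1,1)$-form $\alpha$ on $Y$ such that
\[
R^\eta(v,\bar v,v,\bar v)\le\alpha(v,\bar v)\,|v|_\eta^2\qquad\text{for all }v\in T_yY,\ y\in f(X).
\]
\end{defn}

Suppose $H_\eta\le\kappa$ on $f(X)$ for a constant $\kappa\ge0$. Then $\kappa\eta'$ is a majorant for every K\"ahler form $\eta'\ge\eta$. If $\kappa=0$, the zero form is one.

\begin{thm}\label{main}
Let $f:(X,\omega)\to(Y,\eta)$ be a holomorphic map of rank $r\ge1$ from a compact Gauduchon $n$-fold to a Hermitian manifold, and let $\alpha$ be a curvature majorant along $f$. Assume that $f(X)$ is in Fujiki's class $\mathcal C$; this holds if $X$ or $Y$ admits some K\"ahler metric. Then
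\begin{equation}\label{main.ineq}
\frac1n\int_X\lambda_\omega\,\omega^n\le\mu_{\min}(T_X)\le\frac1r\deg_\omega\mathcal Q_f\le\frac{r+1}{2r}\int_Xf^*\alpha\wedge\omega^{n-1}.
\end{equation}
\end{thm}

For generically finite maps the whole Harder--Narasimhan polygon is controlled, including the \emph{maximal} slope.

\begin{thm}\label{sub}
In Theorem \ref{main}, suppose that $r=n$ and that $X$ is in class $\mathcal C$. Then every coherent subsheaf $\mathcal S\subset T_X$ of rank $k\ge1$ satisfies
\[
\deg_\omega\mathcal S\le\frac{k+1}{2}\int_Xf^*\alpha\wedge\omega^{n-1}.
\]
\end{thm}

The constants are attained for all $1\le r\le n$ and $1\le k\le n$. The answer to (A) is the following.

\begin{cor}\label{kahler}
Let $f$ be a holomorphic map of rank $r\ge1$ from a compact Gauduchon $n$-fold $(X,\omega)$ to a K\"ahler manifold $(Y,\eta)$, and let $\kappa=\max_{f(X)}H_\eta$. Then
\begin{equation}\label{k.ineq}
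\frac1n\int_X\lambda_\omega\,\omega^n\le\frac{r+1}{2r}\,\kappa\int_Xf^*\eta\wedge\omega^{n-1}.
\end{equation}
Equality occurs for every $n$, $r$ and $\kappa\in\mathbb R$.
\end{cor}

Thus the inequality sought in \cite{Z} holds once $m$ is replaced by the rank. The new case is $\kappa>0$. There the replacement is necessary, as a linear embedding $\CP^r\subset\CP^m$ shows.

\subsection{The limits of the inequalities}
One would like to put $H_\eta\eta$ in place of $\alpha$ in \eqref{main.ineq}, and so obtain a single statement containing \eqref{zhang} and the theorem of \cite{LZZ}. This is impossible.

\begin{thm}\label{counter}
\begin{itemize}
\item[(a)] There is a holomorphic map of rank $r=3$ between compact K\"ahler manifolds $(X,\omega)$ and $(Y,\eta)$, with $n=3$, such that
\[
\frac1n\int_X\lambda_\omega\omega^n>\frac{r+1}{2r}\int_Xf^*(H_\eta\eta)\wedge\omega^{n-1}.
\]
\item[(b)] There are K\"ahler metrics $\omega,\eta$ on $X=\CP^2$ with $\mu_{\min}(T_X)>0>\int_XH_\eta\,\eta\wedge\omega$.
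\item[(c)] For $n\ge4$ there are metrics on a Hopf $n$-fold for which the identity map violates \eqref{zhang} with $\kappa_\eta$ replaced by $H_\eta$. Both $\lambda_\omega$ and $H_\eta$ are positive constants.
\item[(d)] Theorem \ref{main} fails if one drops the closedness of $\alpha$, the semipositivity of $\alpha$, or the assumption on $f(X)$.
\end{itemize}
\end{thm}

\begin{rem}
Three questions are not settled here. The first is whether $H_\eta\le0$ implies $\deg_\omega\mathcal Q_f\le0$ outside class $\mathcal C$. The second is whether a non-K\"ahler metric with $H_\eta\le\kappa<0$ gives a negative bound proportional to $\kappa\int_X f^*\eta\wedge\omega^{n-1}$; the estimates of \cite{SZ,QT} involve volume forms instead. The third is whether the failure in (c) can occur for a K\"ahler metric $\omega$.
\end{rem}

\subsection{The method}
Both inequalities come from the following statement.

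\begin{thm}\label{geom}
Let $(M,\beta)$ be a compact K\"ahler manifold and $E$ a holomorphic vector bundle of rank $k\ge1$. Let $\iota:E\to T_M$ be a holomorphic bundle map which is injective at a point $x$. Suppose that $\int_{\CP^1}w^*\beta>2\pi$ for every non-constant holomorphic map $w:\CP^1\to M$ whose image contains $x$. Then $(k+1)[\beta]-2\pi c_1(E)$ is pseudoeffective.
\end{thm}

For $E=T_M$ this is a transcendental form of the Miyaoka--Mori theorem \cite{MM}, with the optimal constant found in the projective case by Jovinelly, Lehmann and Riedl \cite{JLR}. Ou \cite{Ou} proved that a compact K\"ahler manifold is uniruled when its canonical bundle is not pseudoeffective, and the case $\alpha=0$ of Theorem \ref{main} already follows from his theorem. Li, Sun, Wang and Zhou \cite{LSWZ} construct rational curves on K\"ahler manifolds from disc functionals. The case $E=T_M$ is close to their work, and we claim no priority for it. For general $E$, Theorem \ref{geom} is a quantitative form of generic semipositivity; compare \cite{CP,Ou}. No integrability of $\iota(E)$ is required.

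The proof minimizes a functional on holomorphic discs. The area penalty, the dilation argument and the use of frames unitary on the boundary are due to OpenAI \cite{OAI}. The Green energy, which prevents bubbling, is used in \cite{QT}. Subsection \ref{s.min} adapts these ideas and proves what we need. The additional idea is to vary discs along an extension of $E$ by the trivial line bundle, and to use a functional which stays bounded although $M$ is not hyperbolic. The rank of this extension is the constant $k+1$.

\subsection{Organization}
Section \ref{prelim} collects notation and quoted results. Section \ref{pf} proves the inequalities. Section \ref{app} applies them to curvature thresholds, the K\"ahler--Ricci flow, a reversed Schwarz lemma and the equality case. Section \ref{ex} proves Theorem \ref{counter}.

\section{Preliminaries}\label{prelim}

\subsection{Curvature and degrees}
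Manifolds are connected. The Chern curvature of $\omega=\sqrt{-1}g_{i\bar j}dz^i\wedge d\bar z^j$ is
\[
R_{i\bar jk\bar l}=-\partial_i\partial_{\bar j}g_{k\bar l}+g^{\bar qp}\partial_ig_{k\bar q}\,\partial_{\bar j}g_{p\bar l}.
\]
The second Ricci curvature is $g^{\bar ji}R_{i\bar jk\bar l}$. The holomorphic sectional curvature in the direction $v$ is $R(v,\bar v,v,\bar v)/|v|^4$. The curvature form of a Hermitian line bundle $(L,h)$ is $\Theta(L)=-\ddb\log h\in2\pi c_1(L)$. We write $\omega_{FS}$ for the curvature form of $\mathcal O(1)$; its holomorphic sectional curvature is $2$.

For $\omega$ Gauduchon, that is $\partial\bar\partial\omega^{n-1}=0$, put $\deg_\omega\mathcal F=\int_X\Theta(\det\mathcal F)\wedge\omega^{n-1}$. The number $\mu_{\min}(T_X)$ is the infimum of $\deg_\omega\mathcal Q/\operatorname{rk}\mathcal Q$ over nonzero torsion-free quotients of $T_X$. Curvature increases in quotients, so the Chern--Weil formula \cite{Br} gives $\mu_{\min}(T_X)\ge\frac1n\int_X\lambda_\omega\omega^n$. This accounts for the first two inequalities in \eqref{main.ineq}.

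\begin{lem}\label{rational}
If $\alpha$ is a curvature majorant along $f$ and $w:\CP^1\to f(X)$ is holomorphic and non-constant, then $\int w^*\alpha\ge4\pi$.
\end{lem}
\begin{proof}
The saturation of $T_{\CP^1}$ in $w^*T_Y$ is a line subbundle with $\int c_1\ge2$. Curvature decreases in subbundles, so its curvature form is at most $w^*\alpha$.
\end{proof}

\subsection{Pseudoeffective classes}
The class of a closed real $(1,1)$-form $\theta$ on a compact $d$-fold is pseudoeffective if $\theta+\ddb\varphi\ge0$ for some quasi-plurisubharmonic $\varphi$. By Lamari \cite[Lemme 3.3]{La}, this holds if and only if $\int\theta\wedge\gamma^{d-1}\ge0$ for every Gauduchon metric $\gamma$. In particular the condition is closed. For Gauduchon $\gamma$, the equation $\tr_\gamma\ddb\varphi=F$ is solvable whenever $\int F\gamma^d=0$. Hence a class which is not pseudoeffective contains a smooth form $\theta$ with $\tr_\gamma\theta=-1$ for some Hermitian metric $\gamma$.

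A reduced irreducible compact complex space in class $\mathcal C$ admits a modification which is a compact K\"ahler manifold \cite{V}.

\subsection{Holomorphic discs}\label{discs}
Fix a compact K\"ahler manifold $(M,\beta)$ of dimension $d$ and a point $x\in M$. Let $\D_t=\{|z|<t\}$, $\D=\D_1$ and $\T=\partial\D$. The mean of a function over $\zeta\in\T$ is denoted by $\av{\cdot}$. For a holomorphic map $u:\D\to M$ put $u_\rho(z)=u(\rho z)$, $\nu_u=\frac1{2\pi}u^*\beta$ and $G(z,w)=\log\left|\frac{1-\bar wz}{z-w}\right|^2$. Define
\[
A(u)=\nu_u(\D),\qquad g_u(z)=-\int_\D G(z,w)\,d\nu_u(w),\qquad I(u)=-\int_\D g_u\,d\nu_u.
\]
Thus $\ddb g_u=u^*\beta$. Let $\mathcal D$ be the set of discs with $u(0)=x$ and $A(u)+I(u)<\infty$. For a closed real $(1,1)$-form $\theta$, set
\[
T_\theta(u)=\frac1{2\pi}\int_\D\log\frac1{|z|^2}\,u^*\theta=\frac1\pi\int_0^1\frac{dt}t\int_{\D_t}u^*\theta .
\]
If $u^*\theta=\ddb\psi$ with $\psi$ continuous on $\overline\D$, then $T_\theta(u)=\av\psi-\psi(0)$. Changing $\theta$ within its class changes $T_\theta$ by a bounded amount. We have $I(u_\rho)\le I(u)$, by monotonicity of Green's functions, and
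\begin{equation}\label{dil}
|T_\theta(u_\rho)-T_\theta(u)|\le C_\theta A(u)(1-\rho)\qquad(\tfrac12\le\rho<1).
\end{equation}

We quote four facts.
\begin{itemize}
\item[(F1)] There are $\hbar,C>0$ such that a holomorphic map $u:\D_R\to M$ with $\int u^*\beta<\hbar$ satisfies $|u'(0)|^2\le CR^{-2}\int u^*\beta$ \cite[Lemma 4.3.1]{MS}.
\item[(F2)] Suppose $u_j(0)=x$, $A(u_j)\le1$, $z_j\to0$ and $|u_j'(z_j)|\to\infty$. By Gromov compactness \cite[\S\S4.7, 5.3]{MS}, a subsequence develops at $0$ a connected tree of spheres, not all constant, whose image contains $x$ and whose area is at most $2\pi$. So $x$ lies on a non-constant sphere $w$ with $\int w^*\beta\le2\pi$.
\item[(F3)] If $u$ is continuous on $\overline\D$, its graph has a neighbourhood in $\C\times M$ which is biholomorphic, over $\C$, to an open subset of $\C\times\C^d$ \cite[Theorem 1.2]{F}. Subtracting a polynomial approximation of $u$ in these coordinates, we can write
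\[
u(z)=\Phi(z,a(z)).
\]
Here $\Phi:\D_R\times\mathbb B\to M$ is holomorphic, $R>1$, $\mathbb B\subset\C^d$ is a ball, each $\Phi(z,\cdot)$ is an open embedding, and $a:\overline\D\to\mathbb B$ is continuous and holomorphic in $\D$.
\item[(F4)] For a smooth positive definite matrix function $W$ on $\T$ there is a matrix $B$, smooth and invertible on $\overline\D$ and holomorphic in $\D$, with $B^*WB=\mathrm{Id}$ on $\T$. This is \cite[Theorem 8.1.1]{PS} applied to $W^{1/2}$.
\end{itemize}
On the convex domain in (F3), closed $(1,1)$-forms have potentials and holomorphic vector bundles are trivial.

\section{Proofs of the integral inequalities}\label{pf}

\subsection{Minimizing discs}\label{s.min}
Let $\mathcal H$ be the Hilbert space of holomorphic functions on $\D$, possibly vector valued, whose derivative is in the Hardy space $H^2$. It embeds compactly in $C(\overline\D)$. Call $u\in\mathcal D$ \emph{regular} if it is continuous on $\overline\D$ and $a\in\mathcal H$ in (F3). Let $s=\partial_w\Phi\cdot b$, with $b\in\mathcal H$, be a holomorphic section of $u^*T_M$. For small $t\in\C$ and a functional $\Psi$, put
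\[
u^t(z)=\Phi\big(z,a(z)+tzb(z)\big),\qquad\Psi''(s)=\partial_t\partial_{\bar t}\Psi(u^t)\big|_{t=0}.
\]
Radial derivatives on $\T$ are computed by the chain rule from the $L^2$ boundary values of $a'$ and $b'$. We also write
\begin{equation}\label{pot}
\Phi^*\beta=\ddb\phi,\qquad\varphi(z,t)=\phi\big(z,a(z)+tzb(z)\big).
\end{equation}

\begin{lem}\label{second}
The discs $u^t$ lie in $\mathcal D$, the functions $T_\theta(u^t)$, $A(u^t)$, $I(u^t)$ are smooth in $t$, and
\[
T_\theta''(s)=\av{\theta(s,\bar s)},\qquad A''(s)=\av{|s|_\beta^2+\tfrac12\partial_r|s|_\beta^2},\qquad I''(s)\le2A(u)\max_\T|s|_\beta^2 .
\]
\end{lem}
\begin{proof}
We have $T_\beta(u^t)=\av\varphi-\varphi(0,0)$ and $A(u^t)=\frac12\av{\partial_r\varphi}$. Also $\varphi_{t\bar t}=|z|^2|s|_\beta^2$ at $t=0$. The same computation applies to a potential of $\Phi^*\theta$. This gives the first two formulas.

The map $t\mapsto\varphi(\cdot,t)$ is smooth with values in $W^{1,2}(\D)\cap C(\overline\D)$. Let $\chi(\cdot,t)$ be the harmonic extension of $\varphi(\cdot,t)|_\T$. Then $g=g_{u^t}=\varphi-\chi$ and its $t$-derivatives lie in $W_0^{1,2}(\D)\cap C(\overline\D)$. With respect to Lebesgue measure, $\pi I(u^t)=\int|g_z|^2$. Since $g_t$ vanishes on $\T$, we have $\int|g_{zt}|^2=\int|g_{\bar zt}|^2=\int|g_{z\bar t}|^2$. Integration by parts therefore gives
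\[
\frac\pi2I''(s)=\int|g_{z\bar t}|^2-\int g_{t\bar t}\,\varphi_{z\bar z}.
\]
The function $\chi_{z\bar t}$ is holomorphic in $z$, hence orthogonal to $g_{z\bar t}$. As $\varphi$ is plurisubharmonic in $(z,t)$,
\[
\int|g_{z\bar t}|^2\le\int|\varphi_{z\bar t}|^2\le\int\varphi_{t\bar t}\,\varphi_{z\bar z}.
\]
Thus $\frac\pi2I''(s)\le\int\chi_{t\bar t}\varphi_{z\bar z}\le\pi A(u)\max_\T\varphi_{t\bar t}$, by the maximum principle for $\chi_{t\bar t}$.
\end{proof}

Call $\Psi:\mathcal D\to\mathbb R$ \emph{admissible with constant $C_0$} if it is continuous along locally uniformly convergent sequences of bounded area, and
\[
\Psi(u_\rho)\le\Psi(u)+C_0(1+A(u))(1-\rho)\qquad(\tfrac12\le\rho<1).
\]
Each $T_\theta$ is admissible, by \eqref{dil} and because $\log|z|$ vanishes on $\T$.

\begin{prop}\label{core}
Let $(\mathcal E,h)$ be a Hermitian holomorphic bundle of rank $\ell$ on $M$, with a holomorphic map $\jmath:\mathcal E\to T_M$. Let $\Psi$ be bounded below and admissible with constant $C_0$, and let $0<\epsilon\le1$. Then $\Psi+\epsilon(A+I)$ attains its minimum on $\mathcal D$ at a regular disc $u$. Moreover $u^*\mathcal E$ has a holomorphic frame $e_1,\dots,e_\ell$ of class $\mathcal H$, unitary on $\T$, such that
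\begin{align}
\log|e_1\wedge\dots\wedge e_\ell|_h^2(0)&=T_{\Theta(\det\mathcal E)}(u),\label{det}\\
\epsilon\sum_i(A+I)''(\jmath e_i)&\le C(\delta+\sqrt\delta),\qquad\delta=\epsilon(1+A(u)).\label{pen}
\end{align}
The constant $C$ depends only on $C_0$ and $(M,\beta,\mathcal E,h,\jmath)$.
\end{prop}

\begin{proof}
\emph{Existence.} Along a minimizing sequence $A$ and $I$ are bounded. If $\Delta$ is a disc of small radius $R$ centred in a fixed compact subset of $\D$, then $\nu_u(\Delta)^2\log(c/R^2)\le I(u)$, where $c>0$ depends only on that subset. By (F1) the derivatives are locally uniformly bounded, so a subsequence converges locally uniformly. By Fatou's lemma for $A$ and $I$, the limit $u$ is a minimizer.

\emph{Regularity.} Comparing $u$ with $u_\rho$ gives
\begin{equation}\label{tail}
\epsilon\big(A(u)-A(u_\rho)\big)\le C_0(1+A(u))(1-\rho).
\end{equation}
By (F1), $|u'(z)|=O((1-|z|)^{-1/2})$. So $u$ extends continuously to $\overline\D$, and (F3) applies. The circular means of $|a'|^2$ increase with the radius, and \eqref{tail} bounds their average over $[\rho,1]$. Hence $a\in\mathcal H$. Dividing \eqref{tail} by $1-\rho$ and letting $\rho\to1$, we get
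\begin{equation}\label{speed}
2\epsilon\av{|u'|_\beta^2}\le C_0(1+A(u)).
\end{equation}

\emph{The frame.} Trivialize $\Phi^*\mathcal E$, let $W(z,w)$ be the matrix of $h$, and put $W_\rho(z)=W(\rho z,a(\rho z))$. For $\rho<1$, (F4) gives $B_\rho$ with $B_\rho^*W_\rho B_\rho=\mathrm{Id}$ on $\T$. Its columns form a frame of $u_\rho^*\mathcal E$. Let a dot denote the angular derivative and put $Z=B_\rho^{-1}\dot B_\rho$. Then
\[
Z+Z^*=-B_\rho^*\dot W_\rho B_\rho .
\]
The matrix $Z$ has only positive Fourier modes, so it is orthogonal to $Z^*$ in $L^2(\T)$. Now $W_\rho$ is bounded in $W^{1,2}(\T)$, and $B_\rho^{\pm1}$ are bounded on $\T$, hence on $\overline\D$. It follows that $B_\rho$ is bounded in $\mathcal H$. Along a sequence $\rho\to1$ it converges weakly in $\mathcal H$, and uniformly, to an invertible matrix. The columns of the limit form our frame. For $u_\rho$, identity \eqref{det} is Green's formula for the logarithm of the norm of the determinant, which vanishes on $\T$. It passes to the limit.

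\emph{The estimate.} First consider the smooth disc $v=u_\rho$ and its frame, again denoted by $e_i$. Let $K=(h(e_i,e_j))$ and $\Gamma=\partial_rK|_\T$. Let $e$ be a constant linear combination of the $e_i$ with $|e|=1$ on $\T$. Then $\ddb\log|e|^2\ge-C_1v^*\beta$, where $C_1$ bounds the curvature of $h$. So $\log|e|^2+C_1g_v$ is subharmonic and vanishes on $\T$, and its radial derivative there is nonnegative. Therefore
\[
\Gamma+C_1(\partial_rg_v)\,\mathrm{Id}\ge0 .
\]
We also have $\partial_rg_v\ge0$, $\av{\partial_rg_v}=2A(v)$ and
\[
\av{\tr\Gamma}=\av{\partial_r\log\det K}=-\frac1\pi\int_\D v^*\Theta(\det\mathcal E)\le CA(v).
\]
Hence $\av{|\Gamma|}\le CA(v)$. Since $K=\mathrm{Id}$ on $\T$, the Chern connection satisfies $h(\nabla_ze_i,e_j)=\frac12\bar\zeta\,\Gamma_{ij}$ there, while $\nabla_{\bar z}e_i=0$. The expression $|\jmath e|_\beta^2$ is a fixed smooth Hermitian form on $\mathcal E$. It follows that
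\[
\av{\partial_r|\jmath e_i|_\beta^2}\le C\av{|\Gamma|+|v'|}\le C\big(A(v)+\av{|v'|^2}^{1/2}\big).
\]
The integrand on the left is affine in the derivatives of $a(\rho z)$ and $B_\rho$, with uniformly convergent coefficients. So the inequality passes to the limit $\rho\to1$. Lemma \ref{second} and \eqref{speed} now give \eqref{pen}.
\end{proof}

\subsection{A bounded functional}
From now on assume the hypothesis of Theorem \ref{geom} on spheres through $x$. For $u\in\mathcal D$ define
\[
p(u)=\partial_zg_u(0)=-\int_\D\Big(\frac1w-\bar w\Big)d\nu_u(w),\qquad
\Xi(u)=e^{-T_\beta(u)}\big(|u'(0)|_\beta^2+|p(u)|^2\big).
\]

\begin{lem}\label{xi}
The functional $\Xi$ is bounded on $\mathcal D$, and $-\Xi$ is admissible.
\end{lem}
\begin{proof}
By (F2) and the hypothesis, there is $c\in(0,1)$ such that every disc with centre $x$ and $A\le1$ satisfies $|u'|\le1/c$ on $\D_c$. Given $u\in\mathcal D$, put
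\[
m(t)=\nu_u(\D_t),\qquad t_0=\sup\{t\le1:m(t)\le1\},\qquad\sigma=\int_{t_0}^1\frac{m(t)-1}t\,dt\ge0 .
\]
Applying the derivative bound to $u_{t_0}$ gives $|u'(0)|\le(ct_0)^{-1}$, and $m(t)\le(t/ct_0)^2$ for $t\le t_0$. Consequently
\[
|p(u)|\le\int_0^1(t^{-1}-t)\,dm(t)\le2\int_0^1\frac{m(t)}{t^2}\,dt\le\frac{2(c^{-2}+1+\sigma)}{t_0}\le\frac{Ce^\sigma}{t_0}.
\]
On the other hand $\frac12T_\beta(u)=\int_0^1m(t)\,dt/t\ge\sigma+\log(1/t_0)$. So $\Xi$ is bounded.

The kernel defining $p$ is integrable and vanishes on $\T$, which gives the continuity of $\Xi$. Next,
\[
p(u_\rho)=-\int_{\D_\rho}\Big(\frac\rho w-\frac{\bar w}\rho\Big)d\nu_u,\qquad\text{so}\qquad|p(u_\rho)-\rho\,p(u)|\le2(\rho^{-1}-\rho)A(u).
\]
Since $0\le T_\beta(u_\rho)\le T_\beta(u)$, we get $\Xi(u_\rho)^{1/2}\ge\rho\,\Xi(u)^{1/2}-CA(u)(1-\rho)$. As $\Xi$ is bounded, $-\Xi$ is admissible.
\end{proof}

\subsection{Proof of Theorem \ref{geom}}
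\emph{Step 1: the extension.} Give the smooth bundle $\mathcal E=E\oplus\C$ the following holomorphic structure. Where $\beta=\ddb\phi_0$, a section $(\varepsilon,\gamma)$ is holomorphic if $\varepsilon$ and $\gamma-\partial\phi_0(\iota\varepsilon)$ are holomorphic. This does not depend on $\phi_0$. We obtain an exact sequence $0\to\mathcal O\to\mathcal E\to E\to0$, the pull-back by $\iota$ of the extension of $T_M$ with class $[\beta]$. Put $\jmath(\varepsilon,\gamma)=\iota\varepsilon$. Fix a metric on $E$ and give $\mathcal E$ the metric $|\varepsilon|^2+|\gamma|^2$. The form
\[
\theta=(k+1)\beta-\Theta(\det\mathcal E)
\]
represents the class in the theorem.

Let $u$ be regular. Let $e=(\varepsilon,\gamma)$ be a holomorphic section of $u^*\mathcal E$ of class $\mathcal H$ with $|e|=1$ on $\T$, and put $s=\jmath e$. We claim that
\begin{equation}\label{gain}
(T_\beta^2)''(s)\le C(1+T_\beta(u)),\qquad\Xi''(s)\ge c\,e^{-T_\beta(u)}|e(0)|^2-C,
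\end{equation}
with $c,C>0$ independent of $u$ and $e$.

Use the notation \eqref{pot}; subscripts $t,\bar t$ denote derivatives at $t=0$. By the definition of $\mathcal E$, the function $\xi=\gamma-\partial_w\phi\cdot b$ is holomorphic in $\D$ and continuous on $\overline\D$. We have $\varphi_t=z(\gamma-\xi)$. Put $T=T_\beta(u^t)=\av\varphi-\varphi(0,0)$. Since $\av{\zeta\xi}=0$,
\[
T_t=\av{\zeta\gamma},\qquad T_{t\bar t}=\av{|s|_\beta^2}.
\]
Both are bounded, which proves the first inequality in \eqref{gain}.

Next, $p=p(u^t)=\varphi_z(0,t)-\av{\bar\zeta\varphi}$, and $\varphi_z(0,t)=\varphi_z(0,0)+t(\gamma-\xi)(0)$. Using $\av\xi=\xi(0)$ and $\av{\zeta^2\xi}=0$, we find
\[
p_t=\gamma(0)-\av\gamma,\qquad p_{\bar t}=-\overline{\av{\zeta^2\gamma}},\qquad p_{t\bar t}=-\av{\bar\zeta|s|_\beta^2}.
\]
Also $(u^t)'(0)=u'(0)+ts(0)$. Consider
\[
V(t)=e^{-T/2}\big((u^t)'(0),p\big)\in T_xM\oplus\C,\qquad y=e^{-T_\beta(u)/2}\big|(s(0),\gamma(0))\big|.
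\]
Then $\Xi=|V|^2$, and $V$ is bounded by Lemma \ref{xi}. Since $T\ge0$, the formulas above give $|V_t|\ge y-C$ and $|V_{t\bar t}|\le C(1+y)$. Hence
\[
\Xi''(s)\ge|V_t|^2-2|V||V_{t\bar t}|\ge\tfrac12y^2-C.
\]
Because $\iota$ is injective at $x$, we have $|(s(0),\gamma(0))|\ge c|e(0)|$. This proves \eqref{gain}.

\emph{Step 2: $T_\theta$ is bounded below on $\mathcal D$.} For $0<\epsilon\le1$ let
\[
\Psi=T_\theta-\Xi+\epsilon T_\beta^2 .
\]
It is bounded below, since $T_\theta\ge-CT_\beta$. It is admissible with a constant independent of $\epsilon$, since $0\le T_\beta(u_\rho)\le T_\beta(u)$. Take $u$ and $e_1,\dots,e_{k+1}$ from Proposition \ref{core}. Comparison with the constant disc gives
\begin{equation}\label{cmp}
\epsilon\big(A+I+T_\beta^2\big)(u)\le C-T_\theta(u).
\end{equation}
Hadamard's inequality, the arithmetic--geometric mean inequality and \eqref{det} give
\[
e^{-T_\beta(u)}\sum_i|e_i(0)|^2\ge(k+1)\,e^{-T_\beta(u)}|e_1\wedge\dots\wedge e_{k+1}|^{\frac2{k+1}}(0)=(k+1)\,e^{-\frac{T_\theta(u)}{k+1}}.
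\]
At the minimum, $\sum_i(\Psi+\epsilon(A+I))''(\jmath e_i)\ge0$. By Lemma \ref{second}, $T_\theta''(\jmath e_i)\le C$. Combining this with \eqref{pen}, \eqref{gain} and \eqref{cmp}, we obtain
\[
e^{-\frac{T_\theta(u)}{k+1}}\le C\big(1+\epsilon A(u)+\epsilon T_\beta(u)^2\big)\le C\big(1+|T_\theta(u)|\big).
\]
So $T_\theta(u)\ge-C$, and the minimum of $\Psi+\epsilon(A+I)$ is at least $-C$, with $C$ independent of $\epsilon$. Evaluating at a fixed $v\in\mathcal D$ and letting $\epsilon\to0$ gives $T_\theta(v)\ge-C$.

\emph{Step 3: conclusion.} The implication we need is an instance of the Poletsky--Rosay principle; here is a direct proof. Suppose that $[\theta]$ is not pseudoeffective. Change $\theta$ within its class so that $\tr_h\theta=-1$ for a Hermitian metric $h$ on $M$. The functional $T_\theta$ is still bounded below. Apply Proposition \ref{core} to $\Psi=T_\theta$ and the bundle $(T_M,h)$, and call the minimizer $u^{(\epsilon)}$. The minimum tends to $\inf T_\theta$ as $\epsilon\to0$, so $\epsilon A(u^{(\epsilon)})\to0$. The frame is $h$-unitary on $\T$, so $\sum_iT_\theta''(e_i)=\av{\tr_h\theta}=-1$. Minimality and \eqref{pen} give $1\le C(\delta+\sqrt\delta)$ with $\delta\to0$, a contradiction. \qed

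\subsection{Proofs of the main results}
We use the following observation twice. Let $L$ be a line bundle on $X$. Suppose that, outside an analytic set of codimension at least two, $L$ has a singular metric whose curvature current is at most $c\,f^*\alpha$. For a local frame $\sigma$ of $L$, the sum of $\log|\sigma|^2$ and a local potential of $c\,f^*\alpha$ is plurisubharmonic, so it extends across that set. Integrating against $\omega^{n-1}$ gives
\begin{equation}\label{ext}
\deg_\omega L\le c\int_Xf^*\alpha\wedge\omega^{n-1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a modification $\pi:M\to f(X)$ with $(M,\omega_0)$ a compact K\"ahler manifold, and a point $x$ at which $\pi:M\to Y$ is an immersion. No non-constant sphere through $x$ is contracted by $\pi$. By Lemma \ref{rational}, for every $\tau>0$ the K\"ahler form $\beta=\frac12\pi^*\alpha+\tau\omega_0$ satisfies the hypothesis of Theorem \ref{geom}. Take $E=T_M$ and let $\tau\to0$. We find that $\det T_M$ has a singular metric with curvature at most $\frac{r+1}2\pi^*\alpha$.

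Outside an analytic set of codimension at least two, $g=\pi^{-1}\circ f$ is holomorphic and $\mathcal Q_f$ is locally free. There the sheaf maps $dg$ and $df$ have the same kernel, since the kernels are saturated and agree generically. So $dg$ induces a nonzero holomorphic map $\det\mathcal Q_f\to g^*\det T_M$. Pull the singular metric back by this map; this is possible because $g$ is generically a submersion. The zeros of the map only decrease the curvature. Hence \eqref{ext} applies with $L=\det\mathcal Q_f$ and $c=\frac{r+1}2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sub}]
Choose a modification $\pi:M\to X$, with $(M,\omega_0)$ compact K\"ahler, such that $E_0=\pi^*\mathcal S/\text{torsion}$ is locally free \cite{Ro}. Let $D$ be the divisor of $\det d\pi$. By Cramer's rule, $(d\pi)^{-1}:\pi^*T_X(-D)\to T_M$ is holomorphic. So $E=E_0(-D)$ has a generically injective holomorphic map to $T_M$. Choose $x$ at which this map is injective and $f\circ\pi$ is an immersion. Apply Theorem \ref{geom} with $\beta=\frac12(f\circ\pi)^*\alpha+\tau\omega_0$, and let $\tau\to0$. This gives a singular metric on $\det E$ with curvature at most $\frac{k+1}2(f\circ\pi)^*\alpha$. Outside an analytic subset of $X$ of codimension at least two, $\pi$ is an isomorphism and $\det E=\det\mathcal S$. Now use \eqref{ext}.
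\end{proof}

\begin{proof}[Proof of Corollary \ref{kahler} and of sharpness]
For $\kappa\ge0$ take $\alpha=\kappa\eta$ in Theorem \ref{main}. For $\kappa<0$, Royden's lemma \cite{R} holds with the constant $\frac{r+1}{2r}$ at points of rank at most $r$. With this constant, the proof of \cite[Theorem 1.1]{Z} gives \eqref{k.ineq} unchanged.

Let $Y$ be a compact complex space form of dimension $r$ and holomorphic sectional curvature $\kappa$. Let $f$ be the projection from $X=Y\times\CP^{n-r}$, with the second factor scaled to have the larger Ricci curvature. Then $\lambda_\omega=\frac{r+1}2\kappa$ and $\tr_\omega f^*\eta=r$. So equality holds in \eqref{k.ineq}, and throughout \eqref{main.ineq} if $\kappa\ge0$. Equality in Theorem \ref{sub} holds for the identity of the product of $\CP^k$ with a flat torus, with $\mathcal S=T_{\CP^k}$ and $\alpha=2\omega_{FS}$.
\end{proof}

\section{Applications}\label{app}

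\subsection{Curvature thresholds and the K\"ahler--Ricci flow}
For a K\"ahler class $\xi$ on a compact manifold $Y$, let $\mu_\xi$ be the infimum of $\sup_YH_\eta$ over K\"ahler metrics $\eta\in\xi$, as in \cite{Z}.

\begin{cor}
Let $f:X\to Y$ be a holomorphic map of rank $r\ge1$ from a compact Gauduchon manifold, with $\deg_\omega\mathcal Q_f>0$. Then
\[
\mu_\xi\ge\frac2{r+1}\cdot\frac{\deg_\omega\mathcal Q_f}{\int_Xf^*\xi\wedge\omega^{n-1}}.
\]
In particular, every long-time solution $\eta(t)$ of the K\"ahler--Ricci flow on $Y$ satisfies
\[
\liminf_{t\to\infty}\ t\sup_YH_{\eta(t)}\ge\frac2{r+1}\cdot\frac{\deg_\omega\mathcal Q_f}{2\pi\int_Xf^*c_1(K_Y)\wedge\omega^{n-1}},
\]
where the right side is $+\infty$ if the denominator vanishes.
\end{cor}
\begin{proof}
Apply Theorem \ref{main} with $\alpha=\max(\sup_YH_\eta,0)\,\eta$. Along the flow, $[\eta(t)]=[\eta(0)]+2\pi t\,c_1(K_Y)$.
\end{proof}

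The hypothesis holds for every non-constant $f$ if $\mu_{\min}(T_X)>0$, and in particular if $\int_X\lambda_\omega\omega^n>0$.

\subsection{A reversed Schwarz lemma}
The pointwise Schwarz lemma has no reverse for positive curvature, but its cohomological version has one.

\begin{cor}
Let $(X,\omega)$ be a compact K\"ahler $n$-fold with $Ric(\omega)\ge(n+1)\omega$. Let $f$ be a holomorphic map of rank $n$ to a K\"ahler manifold $(Y,\eta)$ with $H_\eta\le2$. Then $f^*[\eta]-[\omega]$ is pseudoeffective, and $\int_Xf^*\eta^n\ge\int_X\omega^n$.
\end{cor}
\begin{proof}
Apply Theorem \ref{main} with $\alpha=2\eta$ to every Gauduchon metric on $X$. By Lamari's criterion $(n+1)f^*[\eta]-2\pi c_1(X)$ is pseudoeffective, and hence so is $f^*[\eta]-[\omega]$. Intersect this class with $\sum_{j=0}^{n-1}f^*\eta^j\wedge\omega^{n-1-j}$.
\end{proof}

\subsection{The equality case}
\begin{prop}
Let $(X,\eta)$ be a compact K\"ahler $n$-fold with $\kappa=\max H_\eta>0$, and let $\omega$ be a Gauduchon metric. Equality holds in
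\[
\deg_\omega T_X\le\frac{n+1}2\,\kappa\int_X\eta\wedge\omega^{n-1}
\]
if and only if $(X,\eta)$ is $\CP^n$ with a multiple of the Fubini--Study metric.
\end{prop}
\begin{proof}
As above, $\frac{n+1}2\kappa[\eta]-2\pi c_1(X)$ contains a positive current. Equality means that this current has zero mass, so the class is zero. Then the mean scalar curvature of $\eta$ is $\frac{n(n+1)}2\kappa$. By Berger's formula, the holomorphic sectional curvature has mean $\kappa$ over all points and directions. It is therefore identically $\kappa$. The converse is clear.
\end{proof}

\section{Counterexamples}\label{ex}

\subsection{Metrics adapted to a curve}
\begin{lem}\label{curve}
Let $C\subset\CP^N$ be a smooth connected curve, $\gamma$ a metric on $C$ with $H_\gamma\equiv K$, and $\delta>0$. There is a K\"ahler metric $\eta$ on $\CP^N$ with $\eta|_C=\gamma$ and $H_\eta\le K+\delta$ at every point of $C$.
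\end{lem}
\begin{proof}
Choose a positive multiple $\omega_1$ of $\omega_{FS}$ and a smooth function $\varphi$ on $\CP^N$ with $(\omega_1+\ddb\varphi)|_C=\gamma$. Let $\psi=\sum|s_i|^2$, where the $s_i$ are forms of one degree generating the ideal sheaf of $C$. At points of $C$, the form $Q=\ddb\psi$ is semipositive with kernel $T_C$. For large $t$,
\[
\eta=\omega_1+\ddb(\varphi+t\psi+t'\psi^2)
\]
is K\"ahler near $C$. The orthogonal splitting of $T_{\CP^N}|_C$ is independent of $t$, and the metric on the normal bundle $N_C$ grows like $t$. So the second fundamental form, a fixed $(0,1)$-form with values in $\operatorname{Hom}(N_C,T_C)$, has squared norm $O(1/t)$. Fix $t$ so that the holomorphic sectional curvature is less than $K+\delta$ on $T_C$. On $C$, the term $t'\psi^2$ leaves the $1$-jet of the metric unchanged and adds $-4t'Q(v,\bar v)^2$ to $R(v,\bar v,v,\bar v)$. By compactness, the required bound holds in all directions for large $t'$.

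To extend $\eta$, replace its potential by the regularized maximum with $c\log\psi+c'$. Here $c>0$ is so small that this function is strictly $\omega_1$-plurisubharmonic, and $c'$ is so large that it dominates outside a small neighbourhood of $C$.
\end{proof}

\subsection{Proof of Theorem \ref{counter}(a)}
Let $\sigma_1,\sigma_2$ be the Fubini--Study forms of the factors of $\CP^1\times\CP^1$. For an integer $a>4$, let $X$ be the bundle of lines in $\mathcal O(-a,0)\oplus\mathcal O(0,-1)$. The Veronese inclusion $\mathcal O(-a,0)\subset\C^{a+1}$ and the inclusion $\mathcal O(0,-1)\subset\C^2$ define maps of rank three,
\[
f_t:X\to\CP^{a+2},\qquad f_t[\xi_1:\xi_2]=[\xi_1:t\xi_2]\qquad(t>0).
\]
Away from the divisor $S=\{\xi_1=0\}$ they converge, as $t\to0$, to the projection onto the rational normal curve $C$. By Lemma \ref{curve}, choose $\eta$ with $\eta|_C=\sigma_1$ and $H_\eta\le2+\delta$ on $C$.

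We construct $\omega$ by the momentum method \cite{HS}. Put $\tau=\frac1a\log(|\xi_1|^2/|\xi_2|^2)$, so that $\ddb\tau=\sigma_1-\sigma_2/a$. Fix a small $y_0>0$ and let $P(y)=y(\frac14-\frac ya)$ on $[y_0,1]$. Let $q$ be a smooth decreasing function with $q(y_0)=a$, $q(1)=-a$ and $\int Pq=0$. Put $c=P^{-1}\int_{y_0}^yPq$ and solve $dy/d\tau=c(y)$. Since $c>0$ in the interior, $c'(y_0)=a$ and $c'(1)=-a$, the form
\[
\omega=y\,\sigma_1+\Big(\frac14-\frac ya\Big)\sigma_2+c(y)\sqrt{-1}\,\partial\tau\wedge\bar\partial\tau
\]
extends to a K\"ahler metric on $X$, with $S=\{y=y_0\}$. The push-forward of $\omega^3$ by $y$ is $c_aP\,dy$, with $c_a>0$ depending only on $a$. From $Ric(\omega)=2\sigma_1+2\sigma_2-\ddb\log(Pc)$, the Ricci eigenvalues are
\[
\frac{2-q}y,\qquad\frac{2+q/a}{1/4-y/a}\ge4,\qquad-q'\ge0 .
\]
Let $\ell=2\int P/\int yP$, which is close to $3$ for large $a$ and small $y_0$. The function $2-\ell y$ has integral zero against $P$. Take $q=2-\ell y$ outside two short end intervals, balancing the two modifications so that $\int Pq=0$. Then $\lambda_\omega=\ell$ outside these intervals and $\lambda_\omega\ge-a/y_0$ inside them. If they are short enough,
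\[
\int_X\lambda_\omega\omega^3\ge c_a\Big(\ell\int_{y_0}^1P-\delta\Big).
\]

The class of $f_t^*\eta$ is $[\sigma_1]+\frac{2\pi}a[S]$, and $f_t^*\eta\to\sigma_1$ locally uniformly off $S$. So the mass of $f_t^*\eta\wedge\omega^2$ which concentrates on $S$ is $\frac{2\pi}a\int_S\omega^2=O(y_0)$. Since $3\sigma_1\wedge\omega^2=\omega^3/y$,
\[
\limsup_{t\to0}\ 3\int_Xf_t^*(H_\eta\eta)\wedge\omega^2\le c_a(2+\delta)\int_{y_0}^1\frac Py+C_{a,\eta}\,y_0 .
\]
As $a\to\infty$ and $y_0\to0$, we have $\ell\int P\to\frac38$ and $2\int P/y\to\frac12$. Since $\frac38>\frac23\cdot\frac12$, it suffices to choose in turn $a$ large, $\delta$ small, $\eta$, $y_0$ small, $q$, and $t$ small. \qed

\subsection{Proof of Theorem \ref{counter}(b)}\label{quartic}
Let $C=\{s=0\}\subset\CP^2$ be a smooth quartic. Lemma \ref{curve} gives a K\"ahler metric $\eta$ with $H_\eta<0$ near $C$. The K\"ahler forms
\[
\omega_\epsilon=4\omega_{FS}+\ddb\log(|s|^2+\epsilon)
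\]
lie in a fixed class and converge weakly to $2\pi[C]$. Since $T_{\CP^2}$ is stable, its minimal slope is a fixed positive number. But $\int H_\eta\eta\wedge\omega_\epsilon\to2\pi\int_CH_\eta\eta<0$. \qed

\subsection{Proof of Theorem \ref{counter}(c)}\label{hopf}
On $X=(\C^n\setminus\{0\})/(z\sim2z)$ let
\[
\omega=\frac{\sqrt{-1}\sum dz^i\wedge d\bar z^i}{|z|^2},\qquad\alpha=\ddb\log|z|^2,\qquad\eta=2\omega-\alpha .
\]
These metrics belong to a family studied in \cite{TW}. They are homogeneous, and $\omega$ is Gauduchon. We have $R^\omega(v,\bar v,w,\bar w)=\alpha(v,\bar v)|w|_\omega^2$. Hence $\lambda_\omega=n-1$, and $\tr_\omega\eta=n+1$.

Work at $z=(1,0,\dots,0)$, where
\[
\eta_{k\bar l}=\delta_{kl}|z|^{-2}+\bar z^kz^l|z|^{-4}
\]
equals $\operatorname{diag}(2,1,\dots,1)$. For a constant vector $v$, put $A=|v^1|^2$ and $B=\sum_{i>1}|v^i|^2$. Along the line $z+\zeta v$ we have $|v|_\eta^2=2(A+B)N^{-1}-BN^{-2}$, where $N=|z+\zeta v|^2$. At $\zeta=0$,
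\[
-\partial_\zeta\partial_{\bar\zeta}|v|^2_\eta=4AB-2A^2,\qquad\partial_\zeta(\eta_{k\bar l}v^k)=-2(v^1)^2\delta_{l1}.
\]
Therefore $R^\eta(v,\bar v,v,\bar v)=4AB$, and $H_\eta=\max\frac{4AB}{(2A+B)^2}=\frac12$. For $n\ge4$,
\[
\lambda_\omega=n-1>\frac{n+1}2=H_\eta\tr_\omega\eta
\]
at every point. So \eqref{zhang} fails with $H_\eta$, and no weight can restore it. \qed

\subsection{Proof of Theorem \ref{counter}(d)}
In each case $f$ is the identity.

\emph{Class $\mathcal C$.} On the Hopf manifold of Subsection \ref{hopf}, $\alpha$ is a curvature majorant for the metric $\omega$, and $Ric(\omega)=n\alpha$. Since $n>\frac{n+1}2$ for $n\ge2$, the last inequality in \eqref{main.ineq} fails.

\emph{Closedness.} In Subsection \ref{quartic}, put $\eta_\epsilon=(|s|^2+\epsilon)^\delta\eta$. Then
\[
R^{\eta_\epsilon}(v,\bar v,v,\bar v)/|v|^2_{\eta_\epsilon}\le H_\eta|v|_\eta^2+4\delta|v|^2_{\omega_{FS}} .
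\]
For a small fixed $\delta>0$ the right side is negative near $C$. Away from $C$ the metrics $\eta_\epsilon$ are uniformly equivalent to $\eta$. So $H_{\eta_\epsilon}\le\kappa$ for a constant $\kappa>0$ independent of $\epsilon\le1$. On the other hand $\int\eta_\epsilon\wedge\omega_\epsilon\to0$, because $\eta_\epsilon$ converges uniformly to a form vanishing along $C$. Thus the slope cannot be bounded using the non-closed form $\kappa\eta_\epsilon$, with any constant.

\emph{Semipositivity.} Let $\eta=\eta_1+\eta_2$ on a product of two compact curves, with $H_{\eta_1}=-1$ and $H_{\eta_2}=-3$. Then $H_\eta=-\frac34$, so the closed form $\alpha=-\frac34\eta$ dominates the curvature. Take $\omega=\epsilon\eta_1+\eta_2$ and $V=\int\eta_1\wedge\eta_2$. For small $\epsilon$,
\[
\deg_\omega T_X=-(1+3\epsilon)V>-\tfrac98(1+\epsilon)V=\tfrac32\int_X\alpha\wedge\omega.\qquad\qed
\]

\end{document}
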